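# Decomposing complete amplitudes into multiplet bases in $O(n^2 9^n)$ operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the sum of all tree-level Feynman diagrams for $n$ gluons can be decomposed into an orthonormal SU(3) multiplet basis, and hence squared exactly in color, with $O(n^2 9^n)$ arithmetic operations and $O(8^n)$ stored numbers. The best earlier bound on the number of operations is $O(17^n)$, while the basis itself grows with base 8. The method applies to SU($N_c$), where the base becomes $N_c^2$, to any fixed number of quark-antiquark pairs, and to integrands at any fixed loop order. We also prove that the base 9 cannot be lowered by any recursion that tabulates all off-shell currents, whatever its color basis, nor by a natural class of methods for joining two currents.

## 1 Introduction

Exact predictions for multi-jet events require a sum over the colors of many partons. In trace and color flow bases [1,2] the amplitudes are easy to obtain, but the spanning vectors are factorially many and not orthogonal. The multiplet bases of Keppeler and Sjodahl [3] are orthogonal and, for a fixed number of colors $N_c$, grow only exponentially. With these bases, the whole cost lies in finding the coefficients of the amplitude.

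Sjodahl and Thorén [4] showed how to do this for one Feynman diagram and one basis vector at a time, using Wigner $3j$ and $6j$ coefficients. They supplied the coefficients for up to six gluons plus $q\bar q$-pairs at NLO. The limit on the multiplicity has since been removed [5–7], and color evolution in multiplet bases has reached fifteen gluons [8].

A complete amplitude, however, contains factorially many diagrams. Its decomposition was treated recursively for MHV amplitudes in [9], and for all helicities by Bolinder, Frederix and Sjodahl [10], who need $O(17^n)$ operations for $n$ gluons at tree level. To our knowledge this is the best bound so far, both for the decomposition and for the exact color sum. The recursion was implemented in [11], together with a symmetric-group Fourier method which is faster for six to eleven gluons but scales factorially. On the complexity of color sums see also [12].

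Here we lower the base from 17 to 9. Fix $N_c\ge3$, the number $N_{q\bar q}$ of quark-antiquark pairs and the loop order $L$. We prove that, for $N_g$ gluons with given helicities and generic momenta, all multiplet coefficients of the sum of all diagrams can be computed with

$$
O\big(N_g^2\,N_c^{2N_g}\big)\ \text{operations}\qquad\text{and}\qquad O\big((N_c^2-1)^{N_g}\big)\ \text{stored numbers}. \tag{1.1}
$$

Operations are arithmetic operations on complex numbers. For $L\ge1$ the statement concerns the integrand at given loop momenta. The implied constants depend on $N_c$, $N_{q\bar q}$ and $L$.

We start from color-dressed off-shell recursion [13–15]. The main tool is the fast subset convolution of Björklund, Husfeldt, Kaski and Koivisto [16], in a form with several states per element (see [17]). Its use on subsets of gluons has been pointed out for soft-gluon currents in [18]. Applied to one color assignment at a time, it would give the base $2\cdot8=16$. The base 9 arises from treating the absence of a gluon as a ninth value of its color index, so that one transform serves all subsets and all color assignments.

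Section 2 recalls the bases and shows that projecting onto them is cheap. Section 3 derives (1.1) for gluon trees. Extensions and lower bounds are stated in section 4, and section 5 concludes. The longer proofs are given in the appendices.

## 2 Multiplet bases

Let $R_1,\dots,R_n$ be the representations of the partons, all taken as incoming. A choice of normalized and mutually orthogonal vertices amounts to a choice of unitary Clebsch–Gordan maps

$$
U_{\alpha,R}:\ \alpha\otimes R\ \longrightarrow\ \bigoplus_{\beta,v}\beta , \tag{2.1}
$$

where $v$ labels the instances of the irreducible representation $\beta$. We start from $\alpha_1=R_1$ and apply these maps to one further parton at a time. This splits $R_1\otimes\dots\otimes R_n$ into orthogonal summands labeled by chains $\boldsymbol\alpha=(\alpha_2,v_2;\dots;\alpha_n,v_n)$.

The chains ending in a singlet define an orthonormal basis $V_{\boldsymbol\alpha}$ of the invariant tensors. For an amplitude $\mathcal M$,

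$$
A_{\boldsymbol\alpha}=\langle V_{\boldsymbol\alpha}|\mathcal M\rangle,\qquad \sum_{\text{colors}}|\mathcal M|^2=\sum_{\boldsymbol\alpha}|A_{\boldsymbol\alpha}|^2 . \tag{2.2}
$$

In [3,4] each $q\bar q$-pair is first coupled to a singlet or an octet, which is one more unitary map per pair. With the same vertices and normalization, $A_{\boldsymbol\alpha}$ is the sum of the vacuum bubbles of [4] over all diagrams, each weighted by its kinematic factor.

Suppose that all color components of $\mathcal M$ are known. With

$$
d=N_c^2-1
$$

there are $O(d^{N_g})$ of them. We obtain every $A_{\boldsymbol\alpha}$ by applying the maps (2.1) to this array in turn, as in the Schur transform [19]. Each step is unitary, so the length of the array does not change.

The row lengths of $\alpha_k$ satisfy $\lambda_1-\lambda_{N_c}\le 2k$. Hence only polynomially many representations occur, and Weyl's formula gives

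$$
\dim\alpha_k=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}\le(2k+1)^{N_c(N_c-1)/2}. \tag{2.3}
$$

The matrices (2.1) thus have polynomial total size. They are independent of the kinematics and can be prepared once [20]. In step $k$ each new entry is a combination of $\dim\alpha_{k-1}\dim R_k$ old ones, so the projection takes

$$
O\big(n^{1+N_c(N_c-1)/2}\,d^{N_g}\big) \tag{2.4}
$$

operations and $O(d^{N_g})$ storage. The count (2.4) is exponentially smaller than that in (1.1). It therefore remains to compute the color components.

## 3 Decomposition

### 3.1 Currents labeled by color words

Consider $n$ gluons at tree level. We call gluon $n$ the root and put $m=n-1$. A *word* is an element $w\in\{0,1,\dots,d\}^m$. The letter $w_i=0$ means that gluon $i$ is absent, and $w_i=a>0$ that it is present with color $a$. We use the following notation:

- $S(w)$ is the set of gluons present, and the weight $|w|$ is their number.
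- $u\preceq w$ means that $u$ is obtained from $w$ by setting some letters, possibly none, to zero.
- $u\sqcup v=w$ means that $u,v\preceq w$ and that $S(w)$ is the disjoint union of $S(u)$ and $S(v)$.

Each nonzero word has a momentum $P=\sum_{i\in S(w)}p_i$ and an off-shell current $J^\mu(w)$, which is a traceless $N_c\times N_c$ matrix. The currents are the coefficients of $e^{iP\cdot x}$ in the perturbative solution of the Feynman gauge field equation

$$
\Box A^\mu=ig\,\partial_\nu[A^\nu,A^\mu]+ig\,[A_\nu,F^{\nu\mu}],\qquad F^{\nu\mu}=\partial^\nu A^\mu-\partial^\mu A^\nu-ig[A^\nu,A^\mu].
$$

Writing $iG^{\nu\mu}(w)$ for the coefficients of $F^{\nu\mu}$, we have for $|w|\ge2$

$$
C^{\nu\mu}=\sum_{u\sqcup v=w}[J^\nu(u),J^\mu(v)],\qquad H^\mu=\sum_{u\sqcup v=w}[J_\nu(u),G^{\nu\mu}(v)], \tag{3.1}
$$

$$
J^\mu(w)=\frac{g}{P^2}\big(P_\nu C^{\nu\mu}+H^\mu\big),\qquad G^{\nu\mu}(w)=P^\nu J^\mu(w)-P^\mu J^\nu(w)-g\,C^{\nu\mu}. \tag{3.2}
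$$

Here $J$ and $G$ vanish on the zero word. For a single gluon $i$ of color $a$, $J^\mu=\epsilon_i^\mu t^a$, and $G$ follows from (3.2) with $C=0$.

With $X=(J,G)$, these equations take the form

$$
X(w)=\Lambda_{S(w)}\sum_{u\sqcup v=w}B\big(X(u),X(v)\big),\qquad \mathcal M(c)=\varphi\big[X(c)\big]\quad\text{for }|c|=m. \tag{3.3}
$$

The vectors $X(w)$ lie in a space whose dimension is independent of $m$. The map $B$ is bilinear, and $\Lambda_S$ is linear and can be set up with $O(m)$ operations. For the full set of gluons, $\Lambda$ omits the factor $1/P^2$. The linear form $\varphi$ contracts with the polarization and color of the root, and running over that color costs a constant factor.

The property we need is that **$B$ does not depend on $u$ and $v$**. All momentum dependence has been moved into $X$ and $\Lambda$. Nothing else about the Feynman rules is used in this section.

In a term of (3.3), each gluon is absent, or belongs to $u$ with one of $d$ colors, or belongs to $v$ with one of $d$ colors. This gives $(2d+1)^m$ terms, and the same counting underlies the base 17 in [10]. The number of words is only $(d+1)^m$.

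### 3.2 Joining all currents at once

For a function $f$ on words, define

$$
(Zf)(w)=\sum_{u\preceq w}f(u),\qquad (Z^{-1}f)(w)=\sum_{u\preceq w}(-1)^{|w|-|u|}f(u). \tag{3.4}
$$

The transform factorizes as $Z=Z_1\cdots Z_m$. The factor $Z_i$ adds to each entry with $w_i\ne0$ the entry in which $w_i$ is replaced by zero, and $Z_i^{-1}$ subtracts it. An entry never depends on entries of higher weight, so the transforms can be restricted [21] to the

$$
M_k=\sum_{j\le k}\binom mj d^{\,j}
$$

words of weight at most $k$. Each transform then takes at most $mM_k$ vector additions.

Let $X^{(s)}$ equal $X$ on words of weight $s$ and vanish elsewhere, and put

$$
F_r(w)=\sum_{s=1}^{r-1}B\big((ZX^{(s)})(w),\,(ZX^{(r-s)})(w)\big). \tag{3.5}
$$

We claim that

$$
\sum_{u\sqcup v=w}B\big(X(u),X(v)\big)=(Z^{-1}F_r)(w)\qquad\text{for }|w|=r. \tag{3.6}
$$

The argument follows [16]. By bilinearity, $F_r(w)$ is the sum of $B(X(u),X(v))$ over all $u,v\preceq w$ with $|u|+|v|=r$, including pairs that share gluons. Such $u$ and $v$ agree on the colors of their shared gluons. They therefore have a union $z=u\vee v\preceq w$, with $S(z)=S(u)\cup S(v)$. Sorting the pairs by their union gives $F_r=Zh_r$, where

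$$
h_r(z)=\sum_{\substack{u\vee v=z\\ |u|+|v|=r}}B\big(X(u),X(v)\big).
$$

Since $|z|=r-|S(u)\cap S(v)|$, the pairs contributing for $|z|=r$ are exactly the disjoint ones. This proves (3.6).

We first compute $ZX^{(1)}$. For $r=2,\dots,k$ we then take three steps:

1. Form $F_r$ from the stored arrays $ZX^{(s)}$, $s<r$.
2. Apply $Z^{-1}$, keep the words of weight $r$, and multiply by $\Lambda$. By (3.6) this yields $X^{(r)}$.
3. Compute and store $ZX^{(r)}$.

Each step takes $O(mM_k)$ operations. All currents of weight at most $k$ are thus obtained with

$$
O(m^2M_k)\ \text{operations}\qquad\text{and}\qquad O(mM_k)\ \text{stored numbers}. \tag{3.7}
$$

For $k=m$ we have $M_m=(d+1)^m=N_c^{2m}$. Together with (2.4), this proves the operation count in (1.1) for gluon trees.

To reach the stated storage, we stop at $k=\lfloor2m/3\rfloor$ and assemble the amplitude from two pieces. This is done in appendix A. For SU(3), all propagators are then dealt with in $O(7.56^n)$ operations, and only the final join takes $O(n^29^n)$.

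### 3.3 An explicit example

Take four gluons, so that $m=3$, and give gluons 1, 2 and 3 the colors $a,b,c$. Abbreviate $X_1=X(a00)$, $X_{12}=X(ab0)$ and so on, and let

$$
\bar B(X,Y)=B(X,Y)+B(Y,X).
$$

Equation (3.5) gives

$$
F_3(abc)=\bar B(X_1+X_2+X_3,\ X_{12}+X_{13}+X_{23}).
$$

Six of the nine terms use some gluon twice. They are collected in

$$
F_3(ab0)=\bar B(X_1+X_2,X_{12}),\quad F_3(a0c)=\bar B(X_1+X_3,X_{13}),\quad F_3(0bc)=\bar B(X_2+X_3,X_{23}).
$$

As $F_3$ vanishes on words of weight at most one, $Z^{-1}$ subtracts just these three entries, leaving

$$
(Z^{-1}F_3)(abc)=\bar B(X_1,X_{23})+\bar B(X_2,X_{13})+\bar B(X_3,X_{12}). \tag{3.8}
$$

These are the three channels, each with its share of the four-gluon vertex.

A term that uses one gluon twice must omit another. It is independent of the color of the omitted gluon, and can be computed once for all eight values of that color. For SU(3) we evaluate $\bar B$ only $8^3+3\cdot8^2=704$ times, against $3\cdot8^3=1536$ times for the right hand side of (3.8).

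## 4 Required number of operations

### 4.1 Quarks, loops and helicities

Appendix B shows that amplitudes with a fixed number of quarks, of equal or different flavors, can be written in the form (3.3). The same holds for $L$-loop integrands, including quark and ghost loops and all symmetry factors. The word length is then $m=N_g+2N_{q\bar q}+2L-1$, and the dimension of the space containing $X$ is independent of $N_g$. This gives (1.1) in general.

The meaning of the letters can also be changed. If a letter specifies both color and helicity, $d$ is doubled. For SU(3), all helicity configurations are then decomposed with $O(n^217^n)$ operations in total. This is the base previously needed for a single configuration.

If only the color sum is wanted, operations can be traded for storage. Divide eight orthonormal colors into blocks of size $b$, and assign one block to each gluon. For each of the $(8/b)^m$ assignments, run section 3.2 with $d$ replaced by $b$ and add up the squared components. By (3.7) this takes $O(m^2(8+8/b)^m)$ operations and $O(m(b+1)^m)$ storage. Table 1 collects the results.

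| Quantity | Method | Operations | Storage |
|---|---|---|---|
| All $A_{\boldsymbol\alpha}$, given helicities | [10] | $17^n$ | $9^n$ |
| | this paper | $9^n$ | $8^n$ |
| All $A_{\boldsymbol\alpha}$, all helicities | (3.3) term by term | $33^n$ | $17^n$ |
| | this paper | $17^n$ | $16^n$ |
| Color sum only, given helicities | $b=4$ | $10^n$ | $5^n$ |
| | $b=2$ | $12^n$ | $3^n$ |
| | $b=1$ | $16^n$ | $2^n$ |

**Table 1.** Scaling for $n$ gluons and $N_c=3$, with powers of $n$ omitted.

### 4.2 Lower bounds

One might hope to do better with a basis adapted to tree level. Let $c_k$ be the dimension of the space spanned by the tree-level color factors of $k+1$ gluons. These factors are nested commutators of $k$ generators. Hence $c_k$ is the dimension of the space of multilinear Lie polynomials in $k$ variables, modulo those that vanish identically on $\mathfrak{sl}(N_c,\mathbb C)$. This number is called the $k$-th codimension of the Lie algebra.

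Giambruno, Regev and Zaicev [22] proved that, for a finite-dimensional complex simple Lie algebra, $c_k^{1/k}$ tends to the dimension of the algebra. For every $0<\varepsilon<1$ there is thus a constant $C_\varepsilon>0$ with $c_k\ge C_\varepsilon(d-\varepsilon)^k$. This has two consequences.

First, every set of tensors spanning the tree-level color factors has at least $(d-o(1))^n$ elements. Listing the coefficients already requires the base $d$, so the base of the storage in (1.1) is that of the result itself.

Second, a recursion that tabulates the current of every subset of gluons in such a spanning set writes at least

$$
\sum_{k=1}^m\binom mk c_k\ \ge\ C_\varepsilon\big[(N_c^2-\varepsilon)^m-1\big] \tag{4.1}
$$

numbers. The base $N_c^2$ is therefore optimal among these recursions, which include that of [10], for every choice of color basis.

The bound (4.1) does not cover methods that avoid the largest currents, as appendix A does. Such methods end with joins of the type

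$$
h(c)=\sum_{\substack{u\sqcup v=c\\ |u|=s}}f(u)\,g(v),\qquad |c|=m. \tag{4.2}
$$

Treat the $f(u)$ and $g(v)$ as independent variables. We call a method for (4.2) *color-local* if it has two properties:

- Each of its products is associated with a word $w$ and has the form $\big(\sum_{u\preceq w}a_uf(u)\big)\big(\sum_{v\preceq w}b_vg(v)\big)$, with arbitrary constants $a_u$ and $b_v$. Several products may have the same word.
- Each $h(c)$ is a linear combination of the products with $w\preceq c$.

Both term-by-term summation and section 3.2 are color-local. Put $j=\lfloor(m+1)/(d+1)\rfloor$. We prove in appendix C that, for $j\le s\le m-j$, every color-local method needs at least

$$
\binom mj d^{\,m-j}\ \ge\ \frac{N_c^{2m}}{m+1} \tag{4.3}
$$

products. For SU(3), the base 9 is thus forced within this class as soon as each piece holds about a ninth of the gluons or more.

## 5 Conclusion and outlook

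Complete gluon amplitudes can be decomposed into SU(3) multiplet bases at a cost that grows by a factor 9 per gluon, rather than 17. The same rate holds with a fixed number of quarks, and for integrands at a fixed loop order. The best possible base now lies between 8 and 9. We have not closed this gap, but section 4.2 rules out two broad ways of doing so.

The improvement is asymptotic, and the method has not been implemented. It works with explicit color components, which outnumber the invariant ones used in [10] by a power of $n$. We therefore expect no gain at the multiplicities timed in [11], and a rough estimate places the crossover beyond twenty gluons. The subtractions in $Z^{-1}$ may also call for extended or exact arithmetic. A natural next step is to combine (3.6) with the polynomial savings of the $6j$ approach.

## A Reduction of the storage

Building an amplitude from currents of intermediate size is a familiar device [14,23]. We need a version that counts each diagram correctly and is compatible with (3.6). Let $m\ge3$ and $k=\lfloor2m/3\rfloor$.

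### A.1 Splitting the amplitude

Let $\eta(s,t)$ equal $1$, $\tfrac12$ or $0$ for $s>t$, $s=t$ or $s<t$, respectively. Since $\eta(s,t)+\eta(t,s)=1$, the recursion (3.3) can be written

$$
X(w)=\Lambda_{S(w)}\sum_{u\sqcup v=w}\eta(|u|,|v|)\,\bar B\big(X(u),X(v)\big). \tag{A.1}
$$

Define linear forms $K(z)$ by $K(0)=\varphi$ and, for $z\ne0$,

$$
K(z)[Y]=\sum_{\substack{y\sqcup v=z\\ v\ne0,\ |y|<m-k}}\eta(m-|z|,|v|)\;K(y)\Big[\Lambda_{S(y)^c}\,\bar B\big(Y,X(v)\big)\Big], \tag{A.2}
$$

where $S(y)^c$ is the complement of $S(y)$ in $\{1,\dots,m\}$. A nonzero term has $|v|\le m-|z|$, and hence

$$
2|z|\le m+|y|\le2m-k-1\le2k+1 .
$$

So $K(z)$ vanishes for $|z|>k$.

Start from $\mathcal M(c)=K(0)[X(c)]$. For $t=0,1,\dots,m-k-1$ in turn, insert (A.1) into every term $K(y)[X(w)]$ with $y\sqcup w=c$ and $|y|=t$. This is allowed because $|w|>k\ge2$. Each insertion produces terms containing $X(u)$, with $z\sqcup u=c$ and $|z|>t$. By (A.2), the forms acting on a given $X(u)$ add up to $K(z)$. At the end we have

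$$
\mathcal M(c)=\sum_{\substack{z\sqcup u=c\\ m-k\le|z|\le k}}K(z)\big[X(u)\big]. \tag{A.3}
$$

Only words of weight at most $k$ enter.

The summand of (A.2) is a fixed bilinear function of $K(y)\Lambda_{S(y)^c}$ and $X(v)$, times a factor depending only on weights. The proof of (3.6) holds for any bilinear map and for each pair of weights separately. Hence $K$, like $X$, is computed within the bounds (3.7).

For $0<x\le1$ we have $M_k\le x^{-k}(1+dx)^m$. The choice $x=2/d$ gives

$$
M_k\le\rho^m,\qquad\rho=3\,(d/2)^{2/3}. \tag{A.4}
$$

Here $\rho<d$ whenever $d>27/4$, and so for all $N_c\ge3$. For $d=8$, $\rho<7.56$.

### A.2 The final join

Applying (3.6) to (A.3) gives $\mathcal M(c)=(Z^{-1}F)(c)$, with

$$
F(w)=\sum_{s=m-k}^{k}(ZK^{(s)})(w)\big[(ZX^{(m-s)})(w)\big].
$$

We evaluate this recursively without storing $F$. A call at depth $t$ belongs to a prefix $p$ of $t$ letters. For each of the $O(m)$ functions $f=K^{(s)},X^{(s)}$, it receives the table

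$$
f^p(x)=\sum_{u\preceq p}f(u,x),
$$

where $x$ is a word on the remaining $m-t$ positions. Entries with $|x|>k$ vanish and are not stored.

At depth $m$ the call returns $F(p)$. Otherwise it treats the letters $0,1,\dots,d$ one after another, using the tables

$$
f^{p0}(x)=f^p(0,x),\qquad f^{pa}(x)=f^p(0,x)+f^p(a,x)\quad(a\ge1).
$$

If these calls return the arrays $Q_0,\dots,Q_d$, it returns $(Q_a-Q_0)_{a=1}^d$. The additions implement $Z_{t+1}$ and the subtractions $Z_{t+1}^{-1}$, so the call at depth zero returns all $\mathcal M(c)$.

There are $(d+1)^t$ calls at depth $t$, each performing $O(m(d+1)^{m-t})$ operations of its own. The total is $O(m^2(d+1)^m)$. Only one call per depth is active at a time. The storage is therefore $O(m^2M_k+d^m)$, which is $O(d^m)$ by (A.4).

## B Amplitudes with quarks and loops

We work in Feynman gauge, with Lorentz and spinor indices running over fixed finite ranges. As is usual, diagrams with tadpoles or corrections to external legs are left out.

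Cutting $L$ suitable lines turns a connected $L$-loop diagram into a tree with additional legs $1^\pm,\dots,L^\pm$, carrying momenta $\pm\ell_1,\dots,\pm\ell_L$. At one loop this underlies the recursions of [24,25]. We show that the resulting trees can be summed, with the right signs and weights, by a recursion of the form (3.3).

### B.1 Sums over trees

Call the root, the external quarks and antiquarks, and the cut legs *marked*. Their number is independent of $N_g$. We fix their species and indices, and repeat the calculation for each of the boundedly many choices. A marked leg other than the root occupies one position in the words. Its initial current is nonzero only for the letter 1, and for a cut leg it is a unit vector with no propagator.

Let $J(w)$ now collect the gluon, quark and ghost currents, with all fermion signs omitted. Take

$$
X(w)=\Big(J(w),\ P^\mu J(w),\ \sum_{u\sqcup v=w}J(u)\otimes J(v)\Big). \tag{B.1}
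$$

The three-point vertices are at most linear in the momenta of the two currents they join, so they are bilinear in the first two entries. The four-gluon vertex is bilinear in the first and third entries, and the third entry is itself bilinear in $J$. Factors $1/2!$ and $1/3!$ compensate for the orderings of the joined currents. Propagators and the multiplication by $P^\mu$ go into $\Lambda$. This has the form (3.3) and generates every tree once.

The *skeleton* of a tree is the union of the paths from its marked legs to its off-shell end, with the two-valent vertices of this union erased. For each skeleton edge we record its species and whether a vertex was erased from it. The species is well defined, since a subtree without marked legs contains only gluons.

The number of possible skeletons is independent of $N_g$. When trees are joined at a vertex, their skeletons and that vertex determine the new skeleton. We may therefore keep one copy of $J$ for each skeleton, and the recursion retains the form (3.3). The form $\varphi$ can then assign to each tree any weight that depends only on its skeleton.

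All fermion lines lie in the skeleton. The signs for closed quark and ghost loops, and for the pairing of identical external quarks, are thus weights of this kind. This settles the case $L=0$.

### B.2 Weights for loop diagrams

For $L\ge1$ we contract $i^+$ with $i^-$ through the propagator of momentum $\ell_i$, for each $i$, and sum over species.

Let $\Gamma$ be a connected $L$-loop diagram. Delete its unmarked external gluons, and then repeatedly delete vertices that have become one-valent, along with their lines. Erasing the two-valent vertices of the remainder gives a graph $\kappa$. Every cycle passes through a vertex of $\kappa$, because it is connected to the root. Let $\tau(\kappa)$ be the number of spanning trees of $\kappa$.

A *cutting* is an ordered list of $L$ half-lines $1^+,\dots,L^+$ such that cutting their lines leaves a tree. Call it *admissible* if each of these half-lines is attached to a vertex of $\kappa$. An admissible cutting is specified by a spanning tree of $\kappa$, an order of the $L$ remaining edges, and one end of each of them. There are thus $2^LL!\,\tau(\kappa)$ admissible cuttings.

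Both $\kappa$ and admissibility can be read off from the skeleton of the cut tree. The graph $\kappa$ is obtained by rejoining the cut legs. The cutting is admissible exactly when no vertex was erased from any skeleton edge ending in a leg $i^+$. We give such trees the weight

$$
\frac1{2^L\,L!\;\tau(\kappa)} \tag{B.2}
$$

times the fermion sign, and all other trees the weight zero.

Two cuttings of $\Gamma$ give the same labeled tree exactly when they are related by an automorphism of $\Gamma$ fixing the external legs. An automorphism that also fixes a cutting fixes all leaves of the tree, and is therefore the identity. So $\Gamma$ arises from $2^LL!\,\tau(\kappa)/|\mathrm{Aut}\,\Gamma|$ admissible trees. Their weights (B.2) add up to $1/|\mathrm{Aut}\,\Gamma|$, which is the symmetry factor of $\Gamma$.

Different cuttings correspond to choices of loop momenta related by substitutions with unit Jacobian. The weighted sum is hence an integrand for the $L$-loop amplitude. It is an invariant color tensor for all loop momenta, so section 2 applies to it.

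It remains to remove the unwanted diagrams. An internal line of the cut tree is a bridge of $\Gamma$ exactly when it separates no pair $i^\pm$. It leads to a tadpole or an external-leg correction exactly when, in addition, one of its sides holds at most one physical parton. Both conditions depend only on the set $S$ of legs behind the line. For these $S$ we set the propagator in $\Lambda_S$ to zero. This completes the proof of (1.1).

## C Proof of the bound for color-local methods

Fix a word $c$ of weight $m$ and a set $D$ of $2j$ positions. Split the other positions into sets $T$ and $U$ of sizes $s-j$ and $m-s-j$. Set all variables in (4.2) to zero, except

- the $f(u)$ with $u\preceq c$ and $S(u)=T\cup E$,
- the $g(v)$ with $v\preceq c$ and $S(v)=U\cup E'$,

where $E$ and $E'$ run over the $j$-element subsets of $D$.

The bilinear form $h(c)$ now pairs $E$ with $E'=D\setminus E$, so it has rank $\binom{2j}j$. Each product has rank at most one. At least $\binom{2j}j$ products with $w\preceq c$ must therefore remain nonzero. For each of them, $S(w)$ contains both $T\cup E$ and $U\cup E'$ for some $E$ and $E'$. Thus $w$ has at most $j$ zeros, all lying in $D$.

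We now sum over the $d^m\binom m{2j}$ pairs $(c,D)$. A product whose word has $z\le j$ zeros is counted at most

$$
N_z=d^{\,z}\binom{m-z}{2j-z}
$$

times. The definition of $j$ gives $d(j+1)\ge m-j+1$, and $d(2j-z)-(m-z)$ decreases with $z$. It follows that

$$
\frac{N_{z+1}}{N_z}=\frac{d\,(2j-z)}{m-z}\ge1\qquad\text{for }z\le j-1,
$$

so that $N_z\le N_j$. The number of products is therefore at least

$$
\frac{d^m\binom m{2j}\binom{2j}j}{d^{\,j}\binom{m-j}j}=\binom mj d^{\,m-j}.
$$

For $j=\lfloor(m+1)/(d+1)\rfloor$ this is a largest term among the $m+1$ terms of the binomial expansion of $(d+1)^m$, which proves (4.3).
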